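\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}(^NX;Y)}
\def\ov{\overline}

\title{A short proof of the polynomial Lindenstrauss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For arbitrary Banach spaces $X$ and $Y$, we show that the $N$-homogeneous polynomials from $X$ to $Y$ with norm attaining Aron-Berner extension form a residual set. Their density was proved by Carando, Lassalle and Mazzitelli under additional hypotheses, and recently by Falc\'o in general. Our proof consists of one perturbation, Baire's theorem and a counting argument. It treats real and complex, scalar and vector-valued polynomials at the same time.
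\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Bishop and Phelps \cite{BP}, every bounded linear functional on a Banach space is a limit of norm attaining ones. Lindenstrauss \cite{Lind} found that this fails for operators, and that density is restored if the norm is only required to be attained by the second adjoint. Acosta, Garc\'ia and Maestre \cite{AGM} obtained the multilinear form of the latter result.

Norm attaining homogeneous polynomials need not be dense either \cite{AAP,JP}, and for them the role of the second adjoint is played by the Aron-Berner extension. The Lindenstrauss theorem in degree two is due to Aron, Garc\'ia and Maestre \cite{ArGM} for scalar values, and to Choi, Lee and Song \cite{CLS} for vector values. Carando, Lassalle and Mazzitelli \cite[Theorem~2.3]{CLM} proved it in every degree, for polynomials from $X$ into a dual space, when $X'$ is separable and has the approximation property. They combine the Bishop-Phelps theorem with an integral representation of tensors. Recently, Falc\'o \cite{Fal} removed all the hypotheses on the spaces. The purpose of this note is to give a simpler proof, in the same generality. It shows that the polynomials in question are not only dense but residual (Theorem~\ref{main}).

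The closest work to ours is \cite{Fal}. The contractions $v\mapsto(1-t)v+t\,x'(v)x$ appear there, as does the idea of perturbing a polynomial by an average of its compositions with them and then applying several of them in succession. Falc\'o averages over $t\in[0,1]$, and constructs a sequence of perturbations with rapidly decreasing weights, following the errors through all the stages. He then needs a comparison between the maximum and the integral of a polynomial in $t$, and a geometric lemma which aligns the phases of the scalars $x'(v)$ so that the polarization formula can be applied. The vector-valued case is obtained afterwards by modifying the argument.

None of these steps is needed here. We use only the values $t=1,\frac12,\dots,\frac1n$, which are exactly the ones that build an arithmetic mean one term at a time. A single perturbation is estimated (Lemma~\ref{perturbation}), and Baire's theorem takes the place of the iteration. We then evaluate the polynomial at long means instead of polarizing, so that the phases disappear in the triangle inequality (Lemma~\ref{attainment}). The count of terms in this last step is the one used by Davie and Gamelin \cite{DG} to prove that the Aron-Berner extension preserves norms. Perturbing in the direction of an almost maximal value goes back to \cite{Lind}, and the use of category follows the usual pattern of variational principles, see \cite{DGZ}.

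\section{Preliminaries}

In what follows $X$ and $Y$ are nonzero Banach spaces, both real or both complex, and $N\in\N$. We write $X'$ for the dual of $X$ and $B_X$ for its closed unit ball. The Banach space of continuous $N$-homogeneous polynomials $P\colon X\to Y$, with norm $\|P\|=\sup_{v\in B_X}\|P(v)\|$, is denoted by $\PP$. Each such $P$ is the restriction to the diagonal of a unique continuous symmetric $N$-linear mapping $\Phi$. We refer to \cite{Din} for these basic facts.

The Aron-Berner extension \cite{AB} of $P$ is the polynomial $\ov P\colon X''\to Y''$ given by
\begin{equation}\label{AB}
\ov P(z)(y')=\lim_{\alpha_1}\dots\lim_{\alpha_N}\,y'\big(\Phi(x_{\alpha_1},\dots,x_{\alpha_N})\big),\qquad z\in X'',\ y'\in Y',
\end{equation}
where $(x_\alpha)$ is any bounded net in $X$ which is weak-star convergent to $z$. Since $\Phi$ is symmetric and the same net is used in every variable, the order of the $N$ limits is irrelevant. Davie and Gamelin \cite{DG} proved that $\|\ov P\|=\|P\|$ (a proof is included in Remark~\ref{DG}). Thus, $\ov P$ attains its norm as soon as $\|\ov P(z)\|\ge\|P\|$ for some $z\in B_{X''}$.

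For $\delta>0$, we consider the nonempty set of almost norming points
$$
A(P,\delta)=\{v\in B_X\colon \|P(v)\|>\|P\|-\delta\}.
$$

\section{Arithmetic means and the polynomial Lindenstrauss theorem}

A pair $x\in B_X$, $x'\in B_{X'}$ determines the linear operators
$$
T_j\colon X\to X,\qquad T_jv=\frac{x'(v)\,x+(j-1)\,v}{j}\qquad(j\in\N),
$$
which map $B_X$ into itself. For $n\in\N$, let $G_n$ be the set of all $P\in\PP$ for which there exist $x\in B_X$, $x'\in B_{X'}$, $y'\in B_{Y'}$ and $\delta>0$ such that
\begin{equation}\label{Gn}
\big|y'\big(P(T_jv)\big)\big|>\|P\|-\frac1n\qquad\text{for all } v\in A(P,\delta)\text{ and } j=1,\dots,n.
\end{equation}
In particular, $T_1,\dots,T_n$ then map $A(P,\delta)$ into $A(P,1/n)$.

\begin{lemma}\label{perturbation}
For each $n\in\N$, the interior of $G_n$ is dense in $\PP$.
\end{lemma}

\begin{proof}
Fix $Q\in\PP$ with $M=\|Q\|>0$. Let $0<s<1$ be so small that $s^2<M$ and $4ns+2sM+2s^2<1/n$, and put $\delta=s^2$. Take a unit vector $x\in A(Q,\delta)$, set $e=Q(x)/\|Q(x)\|$, and choose norm one functionals $x'$ and $y'$ with $x'(x)=y'(e)=1$. Define $R\in\PP$ by
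$$
R(v)=(1-s)\,Q(v)+\frac sn\sum_{j=1}^n y'\big(Q(T_jv)\big)\,e.
$$
Then $\|R\|\le M$ and $\|R-Q\|\le 2sM$. Also, $R(x)=Q(x)$, because every $T_j$ fixes $x$. As $s$ can be taken arbitrarily small, it suffices to show that every $P$ with $\|P-R\|<\delta$ satisfies \eqref{Gn}.

For such a $P$ we have $M-2\delta<\|P\|<M+\delta$. Let $v\in A(P,\delta)$ and $1\le j\le n$. Bounding by $M$ all the values of $Q$ in the definition of $R(v)$ except for the one at $T_jv$, we get
$$
M-4\delta<\|P\|-2\delta<\|R(v)\|\le\Big(1-\frac sn\Big)M+\frac sn\,\big|y'\big(Q(T_jv)\big)\big|.
$$
Hence $|y'(Q(T_jv))|>M-4ns$. Since $\|P-Q\|<2sM+\delta$ and $M>\|P\|-\delta$, it follows that
$$
\big|y'\big(P(T_jv)\big)\big|>\|P\|-(4ns+2sM+2\delta)>\|P\|-\frac1n. \qedhere
$$
\end{proof}

\begin{lemma}\label{attainment}
If $P\in G_n$ for every $n\in\N$, then $\ov P$ attains its norm.
\end{lemma}

\begin{proof}
For each $n$, take $x_n$, $x'_n$, $y'_n$ and $\delta_n$ as in \eqref{Gn}, and denote the corresponding operators by $T_{n,j}$. Fix a subnet of $(x_n)$ which is weak-star convergent to some $z\in B_{X''}$. We show that $\|\ov P(z)\|\ge\|P\|$.

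Let $r>N$ be an integer, and consider indices $n_1,\dots,n_r$ such that
\begin{equation}\label{indices}
n_r=r\qquad\text{and}\qquad n_j\ge\max\{r,\,1/\delta_{n_{j+1}}\}\quad\text{for } 1\le j<r.
\end{equation}
Pick $v_0\in A(P,\delta_{n_1})$ and define $v_j=T_{n_j,j}\,v_{j-1}$ for $j=1,\dots,r$. Inductively, \eqref{Gn} and \eqref{indices} give $v_j\in A(P,1/n_j)\subset A(P,\delta_{n_{j+1}})$ for $1\le j<r$. One more application of \eqref{Gn} gives $|y'_r(P(v_r))|>\|P\|-1/r$. On the other hand, $jv_j=\lambda_jx_{n_j}+(j-1)v_{j-1}$, where $\lambda_j=x'_{n_j}(v_{j-1})$. Therefore,
$$
v_r=\frac{\lambda_1x_{n_1}+\dots+\lambda_rx_{n_r}}{r},\qquad\text{with } |\lambda_j|\le1.
$$

Now we expand $P(v_r)=\Phi(v_r,\dots,v_r)$ into $r^N$ terms. Let $D$ be the set of $N$-tuples of distinct elements of $\{1,\dots,r-1\}$. The proportion of terms indexed by $D$ is
$$
\theta_r=\frac{(r-1)(r-2)\cdots(r-N)}{r^N},
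$$
and each of the remaining terms has norm at most $\|\Phi\|/r^N$. By the triangle inequality,
\begin{equation}\label{count}
\|P\|-\frac1r<\frac1{r^N}\sum_{(j_1,\dots,j_N)\in D}\big|y'_r\big(\Phi(x_{n_{j_1}},\dots,x_{n_{j_N}})\big)\big|+(1-\theta_r)\|\Phi\|.
\end{equation}
This holds for all indices satisfying \eqref{indices}, a condition which only asks each $n_j$, $j<r$, to be large in terms of $r$ and $n_{j+1}$. We may thus pass to the limit in \eqref{count} along the fixed subnet, first in $n_1$, then in $n_2$, and so on up to $n_{r-1}$. By \eqref{AB}, every summand has iterated limit $|\ov P(z)(y'_r)|\le\|\ov P(z)\|$. Consequently,
$$
\|P\|-\frac1r\le\theta_r\|\ov P(z)\|+(1-\theta_r)\|\Phi\|.
$$
The point $z$ does not depend on $r$, and $\theta_r\to1$ as $r\to\infty$. Hence $\|P\|\le\|\ov P(z)\|$.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{main}
Let $X$ and $Y$ be real or complex Banach spaces and let $N\in\N$. The polynomials in $\PP$ whose Aron-Berner extensions attain their norms form a set which contains a dense $G_\delta$ subset of $\PP$.
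\end{theorem}

\begin{proof}
By Lemma~\ref{perturbation} and Baire's theorem, the intersection of the interiors of the sets $G_n$ is a dense $G_\delta$ set. Lemma~\ref{attainment} applies to each of its elements.
\end{proof}

Taking a dual space or the scalar field as the range, we recover \cite[Theorem~2.3 and Corollary~2.4]{CLM}, with no assumption on $X'$.

\begin{corollary}
For all Banach spaces $X$, $Y$ and every $N\in\N$, the polynomials with norm attaining Aron-Berner extension are dense in $\mathcal P(^NX;Y')$, and also in the space $\mathcal P(^NX)$ of scalar-valued $N$-homogeneous polynomials.
\end{corollary}

We close with the argument of Davie and Gamelin for the equality $\|\ov P\|=\|P\|$, in order to record that it is valid over both fields and for any range.

\begin{remark}\label{DG}\rm
Since $\ov P$ extends $P$, only $\|\ov P\|\le\|P\|$ needs a proof. Let $z\in B_{X''}$ and $y'\in B_{Y'}$. By Goldstine's theorem, $z$ is the weak-star limit of a net $(x_\alpha)$ in $B_X$. With $r$, $D$ and $\theta_r$ as above, the expansion of $P$ at the point $(x_{\alpha_1}+\dots+x_{\alpha_r})/r\in B_X$ gives
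$$
\Big|\frac1{r^N}\sum_{(j_1,\dots,j_N)\in D}y'\big(\Phi(x_{\alpha_{j_1}},\dots,x_{\alpha_{j_N}})\big)\Big|\le\|P\|+(1-\theta_r)\|\Phi\|.
$$
By \eqref{AB}, the iterated limit of the left-hand side is $\theta_r|\ov P(z)(y')|$. Letting $r\to\infty$, we obtain $|\ov P(z)(y')|\le\|P\|$.
\end{remark}

\end{document}
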